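\documentclass[a4paper,10pt]{article}
\usepackage[margin=90pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\oF}{\overline{\F}}
\newcommand{\oX}{\overline{X}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\bo}{\partial}
\newcommand{\inc}[2]{[#1:#2]}
\newcommand{\isp}[2]{\langle #1,#2\rangle}
\newcommand{\spn}{\operatorname{span}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Zigzag Morse Filtrations as Nested Subcomplexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
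Maria and Schreiber reduce a zigzag filtration, on the fly, to a zigzag of
Morse complexes with the same persistent homology. We give a short and
self-contained proof of their theorem. We realize each Morse complex as the
largest chain subcomplex that avoids the lower cells of the Morse pairs.
Every map of the zigzag Morse filtration then becomes an inclusion, even the
map that breaks a pair and modifies the Morse boundary. The equivalence holds
at the chain level and over any commutative ring.

The same description simplifies the proof of their algorithmic result. The
chains maintained by a persistence algorithm do not change when a pair is
broken, so their compatibility with the past of the filtration is automatic.
We obtain their time and memory bounds in the streaming model by elementary
linear algebra.
\end{abstract}

\section{Introduction}

\emph{Persistent homology} records how homology evolves along a growing
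sequence of complexes. \emph{Zigzag persistent homology}~\cite{CdS} lets the
complexes shrink as well. Its input is a \emph{zigzag filtration}
\[
  X_1\subseteq X_2\supseteq X_3\subseteq\cdots ,
\]
and its output is the interval decomposition of the \emph{zigzag module}
\[
  H(X_1)\longrightarrow H(X_2)\longleftarrow H(X_3)\longrightarrow\cdots .
\]
Such filtrations arise in homology inference~\cite{OS} and in the study of
level sets~\cite{CdSM}. They tend to be long, while each of their complexes
stays comparatively small.

\paragraph{Morse reduction in the streaming model.}
In the streaming model, insertions and removals arrive one after the other,
and memory should depend only on the largest complex. Discrete Morse
theory~\cite{Forman} offers a further saving: one matches cells in pairs and
computes with the unmatched, or \emph{critical}, cells only. Mischaikow and
Nanda~\cite{MN} did this for standard filtrations. In a zigzag stream, however,
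a removal may later separate two cells that were matched on insertion. The
pair must then be broken, and this changes the Morse boundary of other cells.

Maria and Schreiber~\cite{MS} overcame this obstacle. They defined a
\emph{zigzag Morse filtration} and proved that it has the persistent homology
of the input~\cite[Theorem~6]{MS}. They also computed its intervals in a stream,
with matrices indexed by critical cells~\cite[Theorem~11]{MS}. Their first
proof builds on the theorem of~\cite{MN} and on the factorization of its chain
maps into elementary reductions. Their second tracks gradient paths through a
broken pair. It then shows, in three further lemmas, how to restore the
invariants of the reflection and transposition algorithm of Maria and
Oudot~\cite{MO}.

\paragraph{Contributions and earlier work.}
We reprove both theorems without these ingredients. If $\Q$ is the set of
lower cells of the Morse pairs of $X$, put
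\[
  S=\{\,c\in C(X) : \text{neither $c$ nor $\bo c$ contains a cell of $\Q$}\,\}.
\]
This is a copy of the Morse complex inside $C(X)$, and it visibly grows with
the set $X\setminus\Q$. That set grows along every arrow of the filtration,
including those that break a pair. This observation is the core of the proof.
After the definitions of Section~\ref{sec:background}, we carry it out in
Section~\ref{sec:morse}. Section~\ref{sec:boundary} explains how to evaluate
boundaries, and Section~\ref{sec:algo} gives the algorithm with a complete
proof.

The complex $S$ is not new. It is Forman's complex of flow-invariant
chains~\cite{Forman}; see Bertrand~\cite{Bertrand} for another description, and
Bauer and Roll~\cite{BR} for flow-invariant cycles and their supports. The
splitting in Lemma~\ref{lem:S} comes from algebraic Morse
theory~\cite{JW,Kozlov,Skoldberg}. Passing to the largest subcomplex inside a
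graded subspace is also a familiar device, used for instance in the Morse
theory of hypergraphs~\cite{RWWW}. Our updates for a critical cell are in
essence those of Carlsson, de Silva and Morozov~\cite{CdSM}.
Lemma~\ref{lem:compatible} is a form of the right filtration of~\cite{CdS}, and
its order on births also appears in~\cite{DHM,MO}. What we add is the use of
the monotonicity of $S$ to remove the difficulty caused by broken pairs.

Two other reductions need the whole filtration. Escolar and Hiraoka~\cite{EH}
choose one global Morse matching, and Dey and Hou~\cite{DH} convert the zigzag
into a standard filtration of the same length. Neither gives the streaming
memory bound.

\section{Background}\label{sec:background}

Coefficients lie in a commutative ring $R$ with unit, which is a field whenever
we speak of intervals or algorithms.

\paragraph{Zigzag modules.}
A \emph{zigzag module} $\V$ is a sequence
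$V_1\leftrightarrow\dots\leftrightarrow V_j$ of linear maps, each pointing
forward or backward. A morphism is a family of linear maps, one per index,
commuting with the arrows. The \emph{interval module} $\I[b;d]$ has a copy of
$R$ at the indices $b,\dots,d$, joined by identities, and is zero elsewhere.
Over a field and in finite dimension, $\V$ is a direct sum of interval modules,
and the multiset of intervals is unique (see~\cite{CdS}).

\paragraph{Complexes and homology.}
A \emph{complex} is a finite graded set $X$ of cells with incidences
$\inc\sigma\tau\in R$, non-zero only when $\dim\sigma=\dim\tau+1$, such that
$\bo\sigma=\sum_\tau\inc\sigma\tau\,\tau$ satisfies $\bo\bo=0$. Incidences
given in another ring, such as $\mathbb Z$, are replaced by their images
in~$R$. When $\inc\sigma\tau\ne0$, the cell $\tau$ is a \emph{facet} of
$\sigma$. A cell that is not a facet of any cell is \emph{maximal}. For any
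subset $Y\subseteq X$, we write $C(Y)$ for the chains supported in $Y$ and
$\pi_Y$ for the coordinate projection onto $C(Y)$. The coefficient of $\sigma$
in a chain $c$ is $\isp c\sigma$.

\paragraph{Discrete Morse theory.}
A \emph{matching} on a set of cells is a partition $\A\sqcup\Q\sqcup\K$ with a
bijection $\omega\colon\Q\to\K$ such that each $\inc{\omega\tau}\tau$ is a unit.
Its \emph{blocks} are the \emph{pairs} $(\tau,\omega\tau)$ and the single
\emph{critical} cells of $\A$. Draw an arrow from every cell down to each of
its facets in the set, and reverse the arrows within pairs. If this
\emph{oriented Hasse diagram} has no directed cycle, we have a \emph{Morse
matching}. The following fact is standard.

\begin{lemma}\label{lem:order}
A matching is a Morse matching if and only if its blocks can be ordered so that
every arrow between two distinct blocks points to the earlier one. Such an
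order can be found in linear time.
\end{lemma}

\begin{proof}
Such an order clearly excludes cycles. Conversely, an arrow between distinct
blocks never increases the mean dimension of the block. It preserves it only
when it goes from the upper cell of a pair to the lower cell of another pair.
A cycle of blocks would thus give a cycle of cells. Hence the blocks can be
sorted topologically.
\end{proof}

A \emph{gradient path} between critical cells $\nu$ and $\mu$ is a directed
path
\[
  \nu\to\tau_1\to\omega\tau_1\to\dots\to\tau_r\to\omega\tau_r\to\mu,
  \qquad r\ge0 .
\]
Its \emph{multiplicity} is the product of the incidences of its downward arrows
and of the factors $-\inc{\omega\tau_i}{\tau_i}^{-1}$. Let $\inc\nu\mu^\A$ be
the sum of the multiplicities of all these paths. The \emph{Morse complex} is
$C(\A)$ with the boundary $\bo^\A\nu=\sum_\mu\inc\nu\mu^\A\mu$. We do not
assume any result about it.

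\section{Zigzag Morse filtration and its homology}\label{sec:morse}

\subsection{The construction}\label{sec:construction}

We recall the construction of~\cite{MS}. The input is a zigzag filtration
\[
  \oF:\quad\emptyset=\oX_1\subseteq\oX_2\supseteq\oX_3\subseteq\cdots
  \supseteq\emptyset ,
\]
where $\oX_i$ and $\oX_{i+1}$ differ by a set of cells $\Sigma_i$. Each
inserted set $\Sigma_i$ comes with a Morse matching.

\paragraph{Atomic operations.}
We insert a set $\Sigma_i$ block by block, in an order given by
Lemma~\ref{lem:order}. To remove a set $\Sigma_i$, we restrict the current
matching to it and remove the resulting blocks in the reverse of such an order.
A pair $(\tau,\sigma)$ may have $\sigma\in\Sigma_i$ and $\tau\notin\Sigma_i$;
the opposite is impossible, as $\oX_{i+1}$ is a subcomplex. Such a pair is
broken just before $\sigma$ is removed.

The result is an \emph{atomic} filtration
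$\F: X_1\leftrightarrow X_2\leftrightarrow\cdots$, in which each $X_j$ carries
a matching $(\A_j,\Q_j,\K_j,\omega_j)$. These are Morse matchings, since the
order of insertion satisfies Lemma~\ref{lem:order}. Read from its source $X$ to
its target $X'$, every arrow of $\F$ has one of three types:
\begin{enumerate}
\item[(1)] $X'=X\cup\{\sigma\}$, where $\sigma$ is critical and the pairs are
  unchanged;
\item[(2)] $X'=X\cup\{\tau,\sigma\}$, where $(\tau,\sigma)$ is one additional
  pair;
\item[(3)] $X'=X$, and one pair $(\tau,\sigma)$ is \emph{broken} into two
  critical cells.
\end{enumerate}
Types (1) and (2) occur in both directions. Type (3) is forward and is followed
by the removal of the maximal cell $\sigma$. After reversing the identities of
type (3), the arrows of $\oF$ are composites of arrows of $\F$. So the intervals
of $\oF$ are the non-empty restrictions of those of $\F$ to the
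complexes~$\oX_i$.

\paragraph{Morse filtration.}
The \emph{zigzag Morse filtration} $\M$ consists of the Morse complexes
$C(\A_j)$. Its arrow $C(\A)\to C(\A')$ is the inclusion for type (1) and the
identity for type~(2). For type (3), it is the elementary map of~\cite{MN},
\begin{equation}\label{eq:phi}
  \varphi_{\tau,\sigma}(\nu)
  =\nu-\frac{\inc\nu\tau^{\A'}}{\inc\sigma\tau^{\A'}}\,\sigma,
  \qquad \nu\in\A .
\end{equation}
The denominator equals the unit $\inc\sigma\tau$. Indeed, a gradient path from
$\sigma$ to $\tau$ other than the direct arrow would have formed a cycle with
$\tau\to\sigma$ before the pair was broken.

\subsection{Nested subcomplexes}

Let $X$ be a complex with a Morse matching, and let
$U=\pi_\Q\bo\colon C(\K)\to C(\Q)$. Order the pairs as in
Lemma~\ref{lem:order}. Then $U=\Delta+L$, where $\Delta$ is diagonal with unit
entries $\inc{\omega\tau}\tau$ and $L$ is strictly triangular. Hence $U$ is
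invertible, and
\begin{equation}\label{eq:series}
  -U^{-1}=\sum_{r\ge1}(-1)^r(\Delta^{-1}L)^{r-1}\Delta^{-1},
\end{equation}
a finite sum. Define
\[
  S=\{\,c\in C(X) : c\in C(X\setminus\Q)\text{ and }
  \bo c\in C(X\setminus\Q)\,\}.
\]
Since $\bo\bo=0$, this is a chain subcomplex of $C(X)$.

\begin{lemma}\label{lem:S}
\emph{(i)} The inclusion $S\subseteq C(X)$ induces an isomorphism in homology.

\emph{(ii)} The projection $\pi_\A$ is an isomorphism of chain complexes from
$S$ to $(C(\A),\bo^\A)$, with inverse $\varphi(a)=a-U^{-1}\pi_\Q\bo a$.
\end{lemma}

\begin{proof}
(i) The map $\rho(c)=(\pi_\Q c,\pi_\Q\bo c)$ has kernel $S$. For
$\kappa,\kappa'\in C(\K)$ we have
$\rho(\kappa+\bo\kappa')=(U\kappa',U\kappa)$. So $\rho$ maps the subcomplex
$T=C(\K)+\bo C(\K)$ bijectively onto $C(\Q)^2$, and $C(X)=S\oplus T$. If
$\kappa+\bo\kappa'$ is a cycle, then $U\kappa=0$ and so $\kappa=0$. Thus $T$
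has no homology.

(ii) A chain $a+\kappa$, with $a\in C(\A)$ and $\kappa\in C(\K)$, lies in $S$
exactly when $\pi_\Q\bo a+U\kappa=0$. So $\pi_\A\colon S\to C(\A)$ is bijective
with inverse $\varphi$. It carries the boundary of $S$ to
$\pi_\A\bo\varphi=\pi_\A\bo-\pi_\A\bo\,U^{-1}\pi_\Q\bo$. Substitute
\eqref{eq:series}: the first term counts the gradient paths through no pair,
and the term of index $r$ counts those through $r$ pairs, each with its
multiplicity. The sum is $\bo^\A$.
\end{proof}

We write $S_j$ and $\varphi_j$ for the objects attached to $X_j$.

\begin{theorem}\label{thm:equivalence}
The chain maps $\varphi_j\colon C(\A_j)\to C(X_j)$ commute with the arrows of
$\M$ and $\F$, and induce an isomorphism of zigzag modules $H(\M)\cong H(\F)$.
In particular, $\F$ and $\M$ have the same persistent homology.
\end{theorem}

\begin{proof}
For an arrow $X\to X'$ of any of the three types, we have
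\begin{equation}\label{eq:monotone}
  X\setminus\Q\subseteq X'\setminus\Q',
  \qquad\text{and therefore}\qquad S\subseteq S'.
\end{equation}
So the $S_j$ form a zigzag of subcomplexes of the $C(X_j)$. By
Lemma~\ref{lem:S}(i), its homology module is $H(\F)$. By Lemma~\ref{lem:S}(ii),
the $\varphi_j$ identify it with a zigzag of the Morse complexes, whose arrows
are $\pi_{\A'}\varphi$.

It remains to recognize the arrows of $\M$. Let $\nu\in\A$. For types (1) and
(2), we have $\A'\cap X=\A$, so $\pi_{\A'}\varphi(\nu)=\nu$. For type (3), the
chain $\varphi(\nu)$ avoids $\tau$, so $\pi_{\A'}\varphi(\nu)=\nu+t\sigma$ for
some $t\in R$. Its boundary avoids $\tau$ too, so
\[
  0=\isp{\bo\varphi(\nu)}\tau=\isp{\bo^{\A'}(\nu+t\sigma)}\tau
   =\inc\nu\tau^{\A'}+t\,\inc\sigma\tau^{\A'} .
\]
This is~\eqref{eq:phi}.
\end{proof}

\begin{remark}
Take two vertices $u,v$ and two edges $e,f$, both with boundary $v-u$, and pair
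$v$ with $e$. Then $S=\spn(u,f-e)$. Breaking the pair enlarges $S$ to $C(X)$,
and the Morse boundary of $f$ jumps from $0$ to $v-u$. Yet the cycle $f-e$ is
still there. Only its critical coordinates have changed, from $f$ to $f-e$.
\end{remark}

\section{Boundaries in critical coordinates}\label{sec:boundary}

From now on $R$ is a field, whose operations have unit cost. As in~\cite{MS},
storing a complex $X$ or traversing its Hasse diagram is charged $O(|X|)$. This
is literal when cells have a bounded number of facets. Otherwise, every count
of cells of the input must include their incidences. We keep the pairs in a
doubly linked list, in their order of insertion, so that $U$ is always
triangular.

\begin{lemma}\label{lem:solve}
In time $O(|X|)$ one can compute \emph{(i)} $\bo^\A\sigma$, for a given
$\sigma\in\A$, and \emph{(ii)} all the coefficients $\isp{\varphi(\nu)}\sigma$,
$\nu\in\A$, for a given $\sigma\in\K$.
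\end{lemma}

\begin{proof}
For (i), evaluate $\pi_\A\bo(\sigma-U^{-1}\pi_\Q\bo\sigma)$. For (ii), take the
row of $-U^{-1}$ indexed by $\sigma$, and multiply it by the matrix of
$\pi_\Q\bo\colon C(\A)\to C(\Q)$. Each computation is one substitution in the
triangular matrix $U$ or its transpose, together with at most two products by
submatrices of $\bo$. Each incidence is read a bounded number of times.
\end{proof}

\begin{remark}
We will not need the boundary update of~\cite[Lemma~7]{MS}, but it follows at
once. When $\sigma$ is maximal, no boundary contains it, so
$\bo^{\A'}\varphi_{\tau,\sigma}\nu=\varphi_{\tau,\sigma}\bo^\A\nu=\bo^\A\nu$.
By~\eqref{eq:phi}, this reads
$\bo^{\A'}\nu=\bo^\A\nu+\inc\sigma\tau^{-1}\inc\nu\tau^{\A'}\bo^{\A'}\sigma$.
\end{remark}

\section{Persistence algorithm for nested subcomplexes}\label{sec:algo}

By the proof of Theorem~\ref{thm:equivalence}, it suffices to decompose the
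homology of the zigzag of inclusions
$S_1\leftrightarrow S_2\leftrightarrow\cdots$. We first say what must be
remembered about its past.

\subsection{Compatible bases}

\begin{definition}
Let $\V=(V_1\leftrightarrow\dots\leftrightarrow V_j)$ be a zigzag module. An
ordered basis $v_1,\dots,v_\beta$ of $V_j$, with labels $b_1,\dots,b_\beta$, is
\emph{compatible} with $\V$ if
$\V=\W\oplus\J_1\oplus\dots\oplus\J_\beta$, where
\begin{itemize}
\item $\J_k\cong\I[b_k;j]$ is spanned by $v_k$ at index $j$, and
\item for all $k<l$ there is a morphism $h_{kl}\colon\J_l\to\J_k$ with
  $h_{kl}(v_l)=v_k$.
\end{itemize}
The module $\W$ vanishes at index $j$, and we call its intervals
\emph{finished}.
\end{definition}

\begin{lemma}\label{lem:compatible}
Let $(v_k)$ be compatible with $\V$.

\emph{(i)} Every basis $v'_l=\sum_{k\le l}t_{kl}v_k$, with all $t_{ll}\ne0$, is
compatible, with the same labels and finished intervals.

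\emph{(ii)} Extend $\V$ by an arrow $f$ between $V_j$ and a space $V_{j+1}$
with an ordered basis. Suppose that, after omitting at most one vector $u$ from
one of the two bases, $f$ maps one basis bijectively onto the other, in order.
If $u$ is in the domain of $f$, suppose $f(u)=0$. If $u\in V_{j+1}$, suppose
that it comes last when $f$ is forward, and first when $f$ is backward. Then
the basis of $V_{j+1}$ is compatible. Corresponding vectors have the same
label, a vector $u\in V_{j+1}$ has label $j+1$, and if $u=v_k$ then $[b_k;j]$
becomes finished.
\end{lemma}

\begin{proof}
(i) Let $\theta$ be the identity on $\W$ and
$t_{ll}\,\mathrm{id}+\sum_{k<l}t_{kl}h_{kl}$ on $\J_l$. It is triangular with
invertible diagonal, hence an automorphism of $\V$, and $\theta v_l=v'_l$. Use
the summands $\theta\J_l$ and the morphisms $\theta h_{kl}\theta^{-1}$.

(ii) Extend $\W$ by zero. If $u=v_k$, extend $\J_k$ by zero and add it to $\W$.
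Extend every other $\J_k$ by the line of the vector corresponding to $v_k$, and
extend the morphisms between these summands accordingly. If $u\in V_{j+1}$, it
spans one more summand, $\I[j+1;j+1]$. This module embeds in every extended
$\J_k$ when $f$ is forward, and is a quotient of every extended $\J_k$ when $f$
is backward. These are the morphisms required by the position of $u$.
\end{proof}

\subsection{Processing the stream}

At index $j$ we maintain a basis of $S_j$, made of homogeneous chains
\begin{equation}\label{eq:basis}
  z_1,\dots,z_\beta,\qquad c_1,\dots,c_p,\qquad \bo c_1,\dots,\bo c_p,
\end{equation}
where the $z_k$ are cycles with labels $b_k$. The classes $[z_k]$ thus form a
basis of $H(S_j)$. The invariant is that, in each dimension, these classes are
compatible with $H(S_1)\leftrightarrow\dots\leftrightarrow H(S_j)$, and that
the finished intervals are those already output. We start from the empty basis.

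Across an arrow of type (1), the smaller subcomplex consists of the chains of
the larger one that avoid $\sigma$. It contains all the boundaries of the
larger one, because $\sigma$ is maximal. There are four operations.

\paragraph{Inserting or removing a pair.}
The spaces $S_j$ and $S_{j+1}$ are nested and have the same dimension, so they
are equal. We do nothing.

\paragraph{Breaking a pair $(\tau,\sigma)$.}
Let $x=\varphi_{j+1}(\sigma)$. The map
$y\mapsto(\isp y\tau,\isp{\bo y}\tau)$ vanishes on $S_j$. It sends $x$ to
$(0,\inc\sigma\tau)$ and $\bo x$ to $(\inc\sigma\tau,0)$. Counting dimensions
gives $S_{j+1}=S_j\oplus\spn(x,\bo x)$. Add $x$ to the $c_i$ and $\bo x$ to the
$\bo c_i$. The cycles $z_k$ do not change.

\paragraph{Inserting a critical cell $\sigma$.}
Let $x=\varphi_{j+1}(\sigma)$, so that $S_{j+1}=S_j\oplus\spn(x)$. Expand the
cycle $\bo x\in S_j$ in the basis~\eqref{eq:basis} as
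$\bo x=\sum_l\alpha_lz_l+\bo c$, with $c\in\spn(c_1,\dots,c_p)$. Replace $x$ by
$x-c$.
\begin{enumerate}
\item[(a)] If all $\alpha_l$ vanish, place the cycle $x$ last among the $z_l$,
  with label $j+1$.
\item[(b)] Otherwise, let $k$ be the largest index with $\alpha_k\ne0$. Output
  $[b_k;j]$, discard $z_k$, and add $x$ to the $c_i$ and $\bo x$ to the
  $\bo c_i$.
\end{enumerate}

\paragraph{Removing a critical cell $\sigma$.}
Let $\lambda(y)=\isp y\sigma$. This form is non-zero on $S_j$, vanishes on
boundaries, and has kernel $S_{j+1}$. Choose a pivot $x$ as follows.
\begin{enumerate}
\item[(c)] If some $\lambda(z_k)\ne0$, take the smallest such $k$, set $x=z_k$,
  and output $[b_k;j]$.
\item[(d)] Otherwise, take for $x$ any $c_i$ with $\lambda(c_i)\ne0$. Move
  $\bo x$ to the first place among the $z_l$, with label $j+1$.
\end{enumerate}
In both cases, discard $x$. Replace every remaining $y$ among the $z_l$ and the
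$c_i$ by $y-\frac{\lambda(y)}{\lambda(x)}x$, and update the $\bo c_i$
accordingly.

\begin{lemma}\label{lem:invariant}
Each operation preserves the invariant.
\end{lemma}

\begin{proof}
Only chains of equal dimension are combined. A break or an insertion adds a
basis of a complement of $S_j$, and in (b) it also exchanges $z_k$ for
$\bo x=\sum_{l\le k}\alpha_lz_l$, where $\alpha_k\ne0$. A removal performs
elementary operations on the basis, after which all its members except $x$ lie
in $\ker\lambda$. So we always obtain a basis of $S_{j+1}$ of the
form~\eqref{eq:basis}.

Compatibility follows from Lemma~\ref{lem:compatible}(ii). The first two
operations omit no vector. In (a) and (d), the old cycles are unchanged, and
$u$ is $[x]$ and $[\bo x]$ respectively; note that $\bo x$ bounds in $S_j$ in
case (d). In (b), first replace $[z_k]$ by $u=\sum_{l\le k}\alpha_l[z_l]$, which
is zero in $H(S_{j+1})$. In (c), first subtract the multiples of $u=[z_k]$,
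which affects only classes $[z_l]$ with $l>k$. Both changes of basis are
allowed by Lemma~\ref{lem:compatible}(i).
\end{proof}

The last complex is empty, so in the end every interval has been output.

\paragraph{Implementation and complexity.}
We store the current complex with its matching. We also store the square matrix
$B$ whose columns are the critical coordinates $\pi_{\A_j}y$ of the
chains~\eqref{eq:basis}, and its inverse. Inserting or removing a pair takes
constant time and leaves $B$ alone. For the other operations, let $a$ be the
number of critical cells.

The chain $\varphi_{j+1}(\sigma)$ has coordinates $\sigma$, and those of its
boundary are given by Lemma~\ref{lem:solve}(i). In an insertion, the expansion
of $\bo x$ is a product by $B^{-1}$, and the old columns get a zero in the new
row. In a removal, the values of $\lambda$ form the row $\sigma$ of $B$. In a
break, the old columns get a zero in row $\tau$, and their row $\sigma$ is the
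product of the row vector of Lemma~\ref{lem:solve}(ii) with $B$. So $B$ is
updated in time $O(a^2+|X_j|)$.

To update the inverse, pad the smaller of the old and new matrices with an
identity block, and align their rows and columns. An insertion then changes at
most two columns, and a break changes one row and one column. A removal
subtracts multiples of $x$ and of $\bo x$ from other columns, and resets the
column of $x$. In each case the new matrix is $B+YZ^{\mathsf T}$, where $Y$ and
$Z$ are explicit and have at most three columns. The Woodbury identity
\[
  (B+YZ^{\mathsf T})^{-1}
  =B^{-1}-B^{-1}Y\,(I+Z^{\mathsf T}B^{-1}Y)^{-1}Z^{\mathsf T}B^{-1}
\]
gives its inverse in time $O(a^2)$. The middle matrix is invertible, since its
determinant is $\det(B+YZ^{\mathsf T})/\det B$.

Following~\cite{MS}, let $N$ be the number of cell insertions and removals in
$\oF$, and $n$ the number of insertions and removals of critical cells in $\M$.
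Let $|X_m|$ and $|\A_m|$ be the largest numbers of cells of a complex of $\oF$
and of $\M$. The matchings on the inserted sets are either given, or computed
by a linear-time heuristic such as the coreductions used in~\cite{MS}.

\begin{theorem}\label{thm:complexity}
The persistent homology of $\oF$ can be computed in the streaming model in time
$O(n\,|\A_m|^2+n\,|X_m|+N)$ and memory $O(|\A_m|^2+|X_m|)$.
\end{theorem}

\begin{proof}
Each $\Sigma_i$ is split into atomic operations on arrival, in linear time by
Lemma~\ref{lem:order}. By Theorem~\ref{thm:equivalence} and
Lemma~\ref{lem:invariant}, the algorithm outputs the intervals of $\F$. If each
label also records the current arrow of $\oF$, an interval is restricted to
$\oF$ in constant time.

Operations on pairs, other than breaks, cost $O(N)$ in total. Every break is
followed by the removal of a critical cell, so there are at most $2n$ remaining
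operations. Each costs $O(|\A_m|^2+|X_m|)$. Intervals are written out as they
finish, and only the current complex, the current set $\Sigma_i$, the labels,
$B$ and $B^{-1}$ are stored.
\end{proof}

\end{document}
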